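\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\op}{op}

\begin{document}

\title[Fusion subcategories for twisted quantum doubles]
{An elementary proof of the classification of fusion subcategories
for twisted quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Naidu, Nikshych, and Witherspoon classified the fusion subcategories of
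$\Rep(D^\omega(G))$ by triples consisting of two commuting normal subgroups
of $G$ and an invariant twisted bicharacter. We prove their theorem by linear
algebra, using the action of $G$ on the degree-preserving linear maps between
two modules. The proof needs no braiding, dimension count, description of
simple objects, or de-equivariantization, and it is valid over any field.
We also recover the inclusions, dimensions, and centralizers of these
subcategories, and the criterion for nondegeneracy.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ together with a $3$-cocycle $\omega$. The twisted
quantum double $D^\omega(G)$ of \cite{DPR} is a quasi-Hopf algebra whose
modules are $G$-graded vector spaces carrying a twisted action of $G$.
Naidu, Nikshych, and Witherspoon \cite{NNW} classified the fusion
subcategories of $\Rep(D^\omega(G))$ by triples $(K,H,B)$, and thereby
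described every group-theoretical braided fusion category. The aim of this
paper is to give a short and elementary proof of their classification.

The original proof studies a subcategory together with its centralizer.
It uses an $S$-matrix criterion from \cite{NN}, M\"uger's double centralizer
theorem and dimension formula \cite{M}, Clifford theory for projective
characters, and a series of cocycle identities. Later treatments pass through
arbitrary equivariantizations. The one presented by Burciu \cite{Bu} depends
on the simple objects and fusion rules found in \cite{BN}. The shortest we
know is that of Galindo and Jones \cite{GJ}, who report that their general
theorem was obtained earlier by Levin. It rests on the equivalence between
equivariantization and de-equivariantization \cite{DGNO}, on
equivariantization in two stages, and on a correspondence between \'etale
algebras. More recently, Arreola and Gelaki \cite{AG} treated untwisted
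doubles of finite group schemes in any characteristic by classifying their
Hopf algebra quotients, and remarked that their results can be extended to
the twisted case.

Our argument is as follows. For modules $V$ and $W$, the degree-preserving
linear maps $V\to W$ form an ordinary representation $[V,W]$ of $G$, because
the twist cancels. Let $\D$ be a subcategory, and write
$\D\cap\Rep(G)=\Rep(G/H)$. If $V,W\in\D$, then $[V,W]\in\D$, so $H$ commutes
with all degree-preserving maps. Hence $H$ acts in each degree $a$ by
scalars $B(a,h)$. Conversely, let $V\in\D$ have the largest possible
support $K$, and let $W$ be any module supported in $K$ on which $H$ acts by
these scalars. Then $[V,W]\in\Rep(G/H)\subseteq\D$, and $W$ belongs to $\D$
because it is a quotient of $[V,W]\ot V$.

\subsection{Main results}

Throughout, $k$ is a field, $\omega$ is normalized and takes values in
$k^\times$, and all modules are finite-dimensional over $k$.
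A \emph{tensor subcategory} is a full subcategory that contains the unit
object and is closed under isomorphisms, direct sums, subquotients, tensor
products, and duals. When $k$ is algebraically closed of characteristic zero,
as in \cite{NNW}, the tensor subcategories of $\Rep(D^\omega(G))$ are exactly
its fusion subcategories.

\begin{theorem}\label{thm1}
There is a bijection $(K,H,B)\mapsto\S(K,H,B)$ onto the set of tensor
subcategories of $\Rep(D^\omega(G))$ from the set of triples in which $K$
and $H$ are normal subgroups of $G$ commuting elementwise and
$B:K\times H\to k^\times$ is a $G$-invariant $\omega$-bicharacter.
\end{theorem}

This contains \cite[Theorem 1.2]{NNW}, with the same conditions on $B$
(Definition~\ref{def:triple}) and the same bijection
(Remark~\ref{rem:same}). Setting $\omega=1$ gives \cite[Theorem 1.1]{NNW}.
Besides the definition of $D^\omega(G)$ and the rigidity of its module
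category, the proof uses only one classical fact about $\Rep(G)$, which we
prove in Lemma~\ref{lem:burnside}.

The remaining main result of \cite{NNW}, Theorem 1.3 there, follows with
little extra work.

\begin{theorem}\label{thm2}
Let $k$ be algebraically closed of characteristic zero.
\begin{enumerate}
\item[(i)] $\S(K,H,B)$ is nondegenerate exactly when $HK=G$ and the
bicharacter $(a,b)\mapsto B(a,b)B(b,a)$ of $K\cap H$ is nondegenerate.
\item[(ii)] $\Rep(D^\omega(G))$ is prime exactly when $(G,\{e\},1)$ and
$(\{e\},G,1)$ are the only triples satisfying the conditions in {\rm (i)}.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm1} is proved in
Section~\ref{sec:main}, as Theorem~\ref{thm:main}.
Section~\ref{sec:invariants}, which is not needed for the classification,
treats inclusions, dimensions, and centralizers, and proves
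Theorem~\ref{thm2}.

\subsection{Acknowledgments}

The theorems above and the definitions of $K$, $H$, and $B$ are due to
\cite{NNW}; our contribution is the proof. The idea that the part of
$W\ot V^*$ lying in $\Rep(G)$ forces $H$ to act by scalars appears, for
characters of simple objects, in \cite[Lemma 3.2]{Bu}, and a related
adjunction is used in \cite[Section 4]{GJ}. Group actions on Hom spaces are
a basic tool in \cite{BN}. Recovering a module through an evaluation map is
a standard device of Clifford theory. In Section~\ref{sec:invariants} we
follow \cite{AG} in computing centralizers from the $R$-matrix rather than
the $S$-matrix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor subcategories of $\Rep(G)$}

The following lemma goes back to Burnside.

\begin{lemma}\label{lem:burnside}
Let $\E$ be a tensor subcategory of $\Rep(G)$, and let $H$ be the
intersection of the kernels of its objects. Then $\E=\Rep(G/H)$.
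\end{lemma}

\begin{proof}
A suitable finite direct sum $U\in\E$ has kernel $H$. Its matrix coefficients
separate the points of $G/H$, so their products span the algebra $\Fun(G/H)$
of $k$-valued functions. These products are matrix coefficients of the powers
$U^{\ot n}$, $n\geq0$. Hence $\Fun(G/H)$, with $G$ acting by right
translation, is a quotient of a finite direct sum of such powers, and lies
in $\E$. Every representation of $G/H$ embeds in a direct sum of copies
of $\Fun(G/H)$.
\end{proof}

\subsection{The twisted quantum double}

We recall the definition from \cite{DPR}, which makes sense over any field.
For $a,b,x,y\in G$ put
\[
\beta_a(x,y)=\frac{\omega(a,x,y)\,\omega(x,y,y^{-1}x^{-1}axy)}
{\omega(x,x^{-1}ax,y)},\qquad
\gamma_x(a,b)=\frac{\omega(a,b,x)\,\omega(x,x^{-1}ax,x^{-1}bx)}
{\omega(a,x,x^{-1}bx)}.
\]
Each function equals $1$ when any of its three arguments is the identity $e$.
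By inspection, $\gamma_x(a,b)=\beta_x(a,b)$ when $x$ commutes with $a$ and $b$.

The algebra $A=D^\omega(G)$ has basis $\{\delta_a\ol x\}_{a,x\in G}$, with
product and coproduct
\[
(\delta_a\ol x)(\delta_b\ol y)
=\delta_{a,xbx^{-1}}\,\beta_a(x,y)\,\delta_a\ol{xy},\qquad
\Delta(\delta_c\ol x)=\sum_{ab=c}\gamma_x(a,b)\,
\delta_a\ol x\ot\delta_b\ol x.
\]
Write $\delta_a=\delta_a\ol e$ and $\ol x=\sum_a\delta_a\ol x$, and let
$\C=\Rep(A)$. An object $V$ of $\C$ is graded by the subspaces
$V_a=\delta_aV$, and its \emph{support} is $\{a\in G\mid V_a\neq0\}$.
The operators $\ol x$ are invertible and satisfy
\begin{equation}\label{eq:product}
\ol x\,V_a=V_{xax^{-1}},\qquad \ol x\,\ol y=\beta(x,y)\,\ol{xy},
\end{equation}
where $\beta(x,y)$ is the operator acting on each $V_a$ by the scalar
$\beta_a(x,y)$. Morphisms are the degree-preserving linear maps that commute
with every $\ol x$.

The modules supported in $\{e\}$ form the tensor subcategory $\Rep(G)$,
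and $V_e$ is a direct summand of $V$. We have
$V_a\ot W_b\subseteq(V\ot W)_{ab}$, and the coproduct gives
\begin{align}
\ol x(u\ot v)&=\ol xu\ot\ol xv
&&\text{if $u$ has degree $e$},\label{eq:tensor-e}\\
\ol h(v\ot w)&=\beta_h(a,b)\,\ol hv\ot\ol hw
&&\text{if $v\in V_a$, $w\in W_b$, and $h$ commutes with $a,b$}.
\label{eq:tensor}
\end{align}
The category $\C$ is rigid, with isomorphic left and right duals. The dual
$V^*$ is the dual vector space, graded by $(V^*)_{a^{-1}}=(V_a)^*$, and the
usual pairing $V^*\ot V\to\be$ is a morphism.

Finally, \eqref{eq:product} gives
$\ol x\,\ol h\,\ol{x^{-1}}=\beta(x,h)\beta(xh,x^{-1})\,\ol{xhx^{-1}}$ and
$\ol x^{\,-1}=\ol{x^{-1}}\,\beta(x,x^{-1})^{-1}$. So if $v\in V_a$ and
$xhx^{-1}$ commutes with $a$, then
\begin{equation}\label{eq:conj}
\ol x\,\ol h\,\ol x^{\,-1}v=c_a(x,h)\,\ol{xhx^{-1}}\,v,
\qquad\text{where}\quad
c_a(x,h):=\frac{\beta_a(x,h)\,\beta_a(xh,x^{-1})}{\beta_a(x,x^{-1})}.
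\end{equation}

\subsection{Twisted bicharacters}

\begin{definition}[{\cite[Definition 5.4]{NNW}}]\label{def:triple}
Suppose that the normal subgroups $K$ and $H$ of $G$ commute elementwise.
A \emph{$G$-invariant $\omega$-bicharacter} is a function
$B:K\times H\to k^\times$ such that, for $a,b\in K$, $h,y\in H$, and $x\in G$,
\begin{align}
B(a,h)\,B(a,y)&=\beta_a(h,y)\,B(a,hy),\tag{B1}\label{B1}\\
B(ab,h)&=\beta_h(a,b)\,B(a,h)\,B(b,h),\tag{B2}\label{B2}\\
B(x^{-1}ax,h)&=c_a(x,h)\,B(a,xhx^{-1}).\tag{B3}\label{B3}
\end{align}
We then call $(K,H,B)$ a \emph{triple}.
\end{definition}

Conditions \eqref{B1} and \eqref{B2} force $B(a,e)=B(e,h)=1$.

\section{Subcategories of the twisted quantum double}\label{sec:main}

\subsection{The space of graded maps}

For $V,W\in\C$, let $[V,W]=\bigoplus_a\Hom_k(V_a,W_a)$ be the space of
degree-preserving linear maps, and set
\[
x\cdot f=\ol x\circ f\circ\ol x^{\,-1}\qquad(x\in G,\ f\in[V,W]).
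\]
Degree-preserving maps commute with $\beta(x,y)$, so
$x\cdot(y\cdot f)=(xy)\cdot f$ by \eqref{eq:product}. Thus $[V,W]$ is an
object of $\Rep(G)\subseteq\C$.

\begin{lemma}\label{lem:hom}
Let $V,W\in\C$.
\begin{enumerate}
\item[(i)] Evaluation $[V,W]\ot V\to W$ is a morphism in $\C$. It is
surjective if the support of $V$ contains that of $W$.
\item[(ii)] $[V,W]\cong(W\ot V^*)_e$. In particular, a tensor subcategory
containing $V$ and $W$ contains $[V,W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\in\Rep(G)$. A degree-preserving linear map $\varphi:U\ot V\to W$ is
the same as a linear map $U\to[V,W]$, $u\mapsto\varphi_u$.
By \eqref{eq:tensor-e}, $\varphi$ commutes with $\ol x$ if and only if
$\varphi_{xu}=x\cdot\varphi_u$ for all $u$. Together with rigidity this gives
\[
\Hom_G(U,[V,W])\cong\Hom_\C(U\ot V,W)\cong\Hom_\C(U,W\ot V^*)
=\Hom_G(U,(W\ot V^*)_e),
\]
naturally in $U$, and (ii) follows by Yoneda's lemma. Under the first
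isomorphism, the identity of $[V,W]$ corresponds to evaluation. The image of
evaluation contains $W_a$ whenever $V_a\neq0$, which proves (i).
\end{proof}

\subsection{The triple determined by a subcategory}

Let $\D\subseteq\C$ be a tensor subcategory. Its \emph{support} $K_\D$ is the
union of the supports of its objects. This set contains $e$ and is closed
under products and conjugation, so it is a normal subgroup of $G$.
By Lemma~\ref{lem:burnside}, there is a unique normal subgroup $H_\D$ with
\[
\D\cap\Rep(G)=\Rep(G/H_\D).
\]
Taking a finite direct sum, we can choose an object of $\D$ whose support is
all of $K_\D$.

\begin{proposition}\label{prop:data}
There is a unique function $B_\D:K_\D\times H_\D\to k^\times$ such that
$\ol h$ acts on $W_a$ as the scalar $B_\D(a,h)$ for all $W\in\D$,
$a\in K_\D$, and $h\in H_\D$. Moreover, $(K_\D,H_\D,B_\D)$ is a triple.
\end{proposition}

\begin{proof}
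Fix $V\in\D$ with support $K_\D$, and let $a\in K_\D$, $h\in H_\D$, and
$W\in\D$. By Lemma~\ref{lem:hom}(ii), $[V,W]$ lies in $\Rep(G/H_\D)$. That is,
\[
\ol h\circ f=f\circ\ol h
\qquad\text{for every degree-preserving linear map } f:V\to W.
\]
First take $W=V$. Since $\ol h$ commutes with the projection onto
$V_a\neq 0$, it preserves $V_a$, and so $hah^{-1}=a$. Since it commutes with
every linear endomorphism of $V_a$, it acts there by a nonzero scalar
$B_\D(a,h)$. For general $W$, every vector of $W_a$ has the form $f(v)$ with
$v\in V_a$, so $\ol h$ acts on $W_a$ by the same scalar.

It remains to compare scalars. Equation \eqref{eq:product} on $V_a$ is
\eqref{B1}. Equation \eqref{eq:tensor} on
$V_a\ot V_b\subseteq(V\ot V)_{ab}$ is \eqref{B2}, because $V\ot V\in\D$.
Equation \eqref{eq:conj} on $V_a$ is \eqref{B3}, because
$\ol x^{\,-1}V_a=V_{x^{-1}ax}$.
\end{proof}

\subsection{The subcategory determined by a triple}

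Let $(K,H,B)$ be a triple. For $X\in\C$ put
\[
X^B=\bigoplus_{a\in K}
\{v\in X_a\mid \ol hv=B(a,h)\,v\text{ for all }h\in H\}.
\]
This is a submodule of $X$. Indeed, if $v\in X^B$ has degree $a$, then
\eqref{eq:conj} and \eqref{B3} give
\[
\ol h\,\ol x^{\,-1}v=c_a(x,h)B(a,xhx^{-1})\,\ol x^{\,-1}v
=B(x^{-1}ax,h)\,\ol x^{\,-1}v
\qquad(x\in G,\ h\in H).
\]
So the finite-dimensional graded space $X^B$ is stable under each
$\ol x^{\,-1}$, and hence under each $\ol x$.

Define $\S(K,H,B)$ to be the full subcategory of all $X\in\C$ with $X^B=X$.
Its objects are the modules supported in $K$ on which each $h\in H$ acts in
degree $a$ by $B(a,h)$.

\begin{proposition}\label{prop:construct}
$\S=\S(K,H,B)$ is a tensor subcategory of $\C$, and
$(K_\S,H_\S,B_\S)=(K,H,B)$.
\end{proposition}

\begin{proof}
Clearly $\S$ is closed under isomorphisms, direct sums, and subquotients.
It is closed under tensor products by \eqref{eq:tensor} and \eqref{B2}.
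As $B(e,h)=1$, we have $\S\cap\Rep(G)=\Rep(G/H)$, and in particular
$\be\in\S$. If $V\in\S$, then $V^*$ is supported in $K$. For $a\in K$,
$h\in H$, $\xi\in(V^*)_{a^{-1}}$, and $v\in V_a$, invariance of the pairing,
\eqref{eq:tensor}, and \eqref{B2} give
\[
\langle\xi,v\rangle
=\beta_h(a^{-1},a)\,B(a,h)\,\langle\ol h\xi,v\rangle
=B(a^{-1},h)^{-1}\langle\ol h\xi,v\rangle .
\]
Hence $\ol h\xi=B(a^{-1},h)\,\xi$, and $V^*\in\S$. Thus $\S$ is a tensor
subcategory with $H_\S=H$.

Now consider the left regular module $A$. For $a\in K$, the element
\begin{equation}\label{eq:pa}
p_a=\sum_{y\in H}B(a,y)^{-1}\,\delta_a\ol y
\end{equation}
is nonzero and has degree $a$. By \eqref{B1}, for $h\in H$,
\[
\ol h\,p_a=\sum_{y\in H}\frac{\beta_a(h,y)}{B(a,y)}\,\delta_a\ol{hy}
=\sum_{y\in H}\frac{B(a,h)}{B(a,hy)}\,\delta_a\ol{hy}=B(a,h)\,p_a .
\]
So the object $A^B$ of $\S$ has support $K$. Therefore $K_\S=K$, and
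$B_\S=B$ by the definition of $\S$.
\end{proof}

\begin{theorem}\label{thm:main}
The maps $\D\mapsto(K_\D,H_\D,B_\D)$ and $(K,H,B)\mapsto\S(K,H,B)$ are
mutually inverse bijections between tensor subcategories of
$\Rep(D^\omega(G))$ and triples.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:construct}, we need only show that
$\D=\S(K_\D,H_\D,B_\D)$. The inclusion $\subseteq$ is
Proposition~\ref{prop:data}. Conversely, let $W\in\S(K_\D,H_\D,B_\D)$, and
choose $V\in\D$ with support $K_\D$. Each $h\in H_\D$ acts on $V_a$ and on
$W_a$ by the same scalar, so it acts trivially on $[V,W]$. Hence
$[V,W]\in\Rep(G/H_\D)\subseteq\D$. By Lemma~\ref{lem:hom}(i), $W$ is a
quotient of $[V,W]\ot V$, and so $W\in\D$.
\end{proof}

\begin{remark}\label{rem:same}
Let $k$ be algebraically closed of characteristic zero. In \cite{NNW}, a
simple module $X$ is labeled by an element $a$ of its support and the
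projective character $\chi$ of $C_G(a)$ afforded by $X_a$. It is declared to
lie in $\S(K,H,B)$ when $a\in K$ and $\chi|_H=(\deg\chi)B(a,\cdot)$.
Modules over the twisted group algebra $k^{\beta_a}[H]$ are determined by
their characters, so this condition says that $X_a\subseteq X^B$. As $X$ is
simple, that is equivalent to $X^B=X$. Thus Theorem~\ref{thm:main} gives the
same bijection as \cite[Theorem 5.11]{NNW}.
\end{remark}

\section{The lattice and some invariants}\label{sec:invariants}

From now on $k$ is algebraically closed of characteristic zero, so that $A$
is semisimple. The results of this section are those of
\cite[Sections 5 and 6]{NNW}.

\subsection{Inclusions and dimensions}

The dimension of a fusion subcategory of $\C$ is the sum of the squares of
the dimensions of its simple modules.

\begin{proposition}
\begin{enumerate}
\item[(i)] $\S(K,H,B)\subseteq\S(K',H',B')$ exactly when $K\subseteq K'$,
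$H'\subseteq H$, and $B=B'$ on $K\times H'$.
\item[(ii)] $\dim\S(K,H,B)=|K|\,[G:H]$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the conditions suffice by the definition of $\S(K,H,B)$, and they are
necessary by Proposition~\ref{prop:construct}. For (ii), each simple module
$X$ occurs $\dim X$ times in $A$, so $\dim\S(K,H,B)=\dim_kA^B$. For $a\in K$,
the space $\delta_aA$ is free of rank $[G:H]$ over $k^{\beta_a}[H]$, and the
one-dimensional module $B(a,\cdot)$ occurs once in the regular module of this
algebra. So $A^B$ has dimension $[G:H]$ in each degree $a\in K$.
\end{proof}

\subsection{Centralizers and nondegeneracy}

The $R$-matrix $\sum_a\delta_a\ot\ol a$ of \cite{DPR} defines the braiding
$v\ot w\mapsto\ol aw\ot v$ for $v\in V_a$. The double braiding is therefore
the morphism
\begin{equation}\label{eq:double}
v\ot w\longmapsto\ol{aba^{-1}}\,v\ot\ol aw\qquad(v\in V_a,\ w\in X_b).
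\end{equation}
The \emph{centralizer} $\D'$ of a fusion subcategory $\D$ consists of the
objects $X$ for which \eqref{eq:double} is the identity for every $V\in\D$.
It is again a fusion subcategory \cite{M}. One calls $\D$
\emph{nondegenerate} if $\D\cap\D'$ is the trivial subcategory, and calls
$\C$ \emph{prime} if it has no proper nontrivial nondegenerate fusion
subcategory. Write $B^{\op}(h,a)=B(a,h)$.

\begin{proposition}\label{prop:centralizer}
If $(K,H,B)$ is a triple, then so is $(H,K,(B^{\op})^{-1})$, and
$\S(K,H,B)'=\S(H,K,(B^{\op})^{-1})$.
\end{proposition}

\begin{proof}
Put $\S=\S(K,H,B)$. For $X\in\C$, let $X^\dagger$ be the span of the
homogeneous $w\in X$ such that \eqref{eq:double} fixes $V\ot w$ pointwise
for all $V\in\S$. The double braiding is a morphism, and $\ol x(v\ot w)$ is a
nonzero multiple of $\ol xv\ot\ol xw$ for homogeneous $v,w$. Hence
$X^\dagger$ is a submodule, and $X\in\S'$ if and only if $X^\dagger=X$.

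Taking $V=k[G/H]$ in \eqref{eq:double} shows that $X^\dagger$ is supported
in $H$. For $b\in H$ and $V\in\S$, the map \eqref{eq:double} sends $v\ot w$
to $B(a,b)\,v\ot\ol aw$. Since $\S$ has support $K$, it follows that
\[
X^\dagger=\bigoplus_{b\in H}
\{w\in X_b\mid\ol aw=B(a,b)^{-1}w\text{ for all }a\in K\}.
\]
In particular $\S'\cap\Rep(G)=\Rep(G/K)$. For $b\in H$, the computation after
\eqref{eq:pa}, with \eqref{B2} in place of \eqref{B1}, shows that
$q_b=\sum_{a\in K}B(a,b)\,\delta_b\ol a$ lies in $A^\dagger$. So $\S'$ has
support $H$. Thus the triple of $\S'$ is $(H,K,(B^{\op})^{-1})$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\S=\S(K,H,B)$, $\E=\S\cap\S'$, and $L=K\cap H$. By \eqref{B1} and
\eqref{B2}, $BB^{\op}$ is a bicharacter of $L$. Since
$\E\cap\Rep(G)=\Rep(G/HK)$, the category $\E$ is trivial if and only if
$HK=G$ and $K_\E=\{e\}$. So (i) follows once we show that $K_\E$ is the
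radical of $BB^{\op}$.

If $a\in K_\E$, then $a\in L$, and each $h\in L$ acts in degree $a$ both by
$B(a,h)$ and by $B(h,a)^{-1}$. So $a$ is in the radical. Conversely, let $a$
be in the radical. The submodules $A^B$ and $A^\dagger$ are two-sided ideals,
because right multiplications are module endomorphisms of $A$. Hence $p_aq_a$
is an element of degree $a$ in $A^B\cap A^\dagger\in\E$. By \eqref{B2}, its
coefficient at $\delta_a\ol e$ is
\[
\sum_{h\in L}\frac{\beta_a(h,h^{-1})\,B(h^{-1},a)}{B(a,h)}
=\sum_{h\in L}\frac1{B(a,h)B(h,a)}=|L|\neq0 .
\]
Thus $a\in K_\E$, proving (i). Part (ii) follows from (i) and
Theorem~\ref{thm:main}, since $\S(G,\{e\},1)=\C$ and $\S(\{e\},G,1)$ is
trivial.
\end{proof}

\end{document}
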